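\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\begin{document}

\title[Corners in lozenge tilings of a half-hexagon]{Corners in Lozenge Tilings of a Half-Hexagon and the Bazhanov--Mangazeev Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bazhanov and Mangazeev found four sequences of polynomials $s_n,\bar s_n,p_n,q_n$ in the ground state of the eight-vertex model, all of which appeared to have positive integer coefficients. We prove this for every $n\ge0$ by showing that they count the lozenge tilings of a half-hexagon, or of one half of it, according to the number of corners.
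\end{abstract}

\maketitle

\section{Introduction}

Draw the triangular lattice with one family of lines horizontal. Two unit triangles with a common edge form a \emph{lozenge}, and a \emph{tiling} of a region is a partition of it into lozenges. Take the trapezoid with northern side $n+1$, southern side $2n+1$ and legs of length $n$. Delete the up-pointing unit triangles that stand on the unit segments numbered $2,4,\dots,2n$ of its southern side. The resulting region $\cT_n$ is the \emph{half-hexagon} studied by Nordenstam and Young \cite{NY}. It has $2^{\binom n2}$ tilings (see \cite[Proposition 2.1]{CLP}).

The same numbers occur in a very different place. Bazhanov and Mangazeev \cite{BM1} defined functions $s_n(z)$ by $s_0=s_1=1$ and
\begin{align}\label{toda}
8(2n+1)^2\frac{s_{n+1}s_{n-1}}{s_n^2}={}&4(3n+1)(3n+2)+n(5n+3)(9z-1)\notag\\
&-2z(z-1)(9z-1)^2(\log s_n)''-2(3z-1)^2(9z-1)(\log s_n)'.
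\end{align}
The next terms are
\[s_2=1+z,\qquad s_3=1+3z+4z^2,\qquad s_4=1+6z+18z^2+30z^3+9z^4,\]
and their values at $z=1$ are $2,8,64$.

These functions come from the eight-vertex model with $2n+1$ sites at its combinatorial point. There the ground state eigenvalue of Baxter's $Q$-operator is described by a polynomial $\cP_n(x,z)$ of degree $n$ in $x$, with leading coefficient $s_n(z)$ and constant term $\bar s_n(z)$. It was conjectured in \cite{BM1} that all coefficients of $\cP_n$ are positive integers. Mangazeev and Bazhanov \cite{MB} later found that $s_{2k+1}(y^2)=p_k(y)p_k(-y)$ and that $s_{2k+2}(y^2)$ has a factor $q_k(y)$, where
\begin{align*}
p_1&=1+y+2y^2,& p_2&=1+2y+7y^2+10y^3+21y^4+12y^5+11y^6,\\
q_1&=1+3y^2,& q_2&=1+8y^2+29y^4+26y^6.
\end{align*}
They also conjectured formulas in terms of these polynomials for components of the ground state of the XYZ spin chain (see also \cite{RS}). The leading coefficients of $p_k$ count cyclically symmetric transpose-complementary plane partitions, and those of $q_k$ count vertically symmetric alternating sign matrices. This raised the problem of proving that $s_n,\bar s_n,p_k,q_k$ have positive integer coefficients and of finding what they count.

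Much is known about the algebra of these polynomials. They are tau functions of Painlev\'e VI \cite{BM2,Ros}. Zinn-Justin \cite{ZJ} gave determinant formulas and factorizations for them. Rosengren \cite{Ros} proved polynomiality and derived \eqref{toda} from the eight-vertex model, and Brasseur and Hagendorf \cite{BH} proved sum rules for the spin chain. The work closest to ours is that of Hietala \cite{H1,H2}, who wrote $q_k$ and $p_k$ as sums over three-colorings. Her summands have coefficients of both signs, and to our knowledge positivity has remained open for all four sequences.

We solve this problem for all non-negative indices. The polynomial $s_n$ counts the tilings of $\cT_n$ by their number of \emph{corners}, and $\bar s_n$ does so with a slightly different statistic (Theorems \ref{main1} and \ref{main3}). The factors $p_k$ and $q_k$ count the tilings of one half of the region (Theorem \ref{main2}). We do not prove positivity for the coefficients of $x,\dots,x^{n-1}$ in $\cP_n$, so that part of the conjecture in \cite{BM1} remains open.

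Our plan follows the one used by Lai and Rohatgi \cite{LR} for cyclically symmetric tilings of a hexagon with four holes. They cut a symmetric problem along a mirror into two halves with special weights on the cut, by Ciucu's factorization theorem \cite{Ciucu}, and they identify the counts through recurrences obtained by Kuo condensation \cite{Kuo}. A corner involves two lozenges, so our weights are those of the five-vertex model \cite{GKW} and the two graph theorems do not apply verbatim. We use their determinantal forms. Condensation then produces \eqref{toda}, and the mirror produces $p_k$ and $q_k$.

Section \ref{statement} contains the exact statements, and Section \ref{prelim} collects the facts on determinants that we need. In Section \ref{enum} we enumerate the tilings of the half-hexagon and of its halves and carry out the condensation. The main theorems are deduced in Section \ref{proofs}. One algebraic verification is postponed to Section \ref{verification}.

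\section{Statement of the main results}\label{statement}

In a tiling of $\cT_n$, the lozenges with horizontal sides form $n+1$ disjoint paths $\pi_0,\dots,\pi_n$, numbered from left to right, which run from the northern side to the southern side. These paths determine the tiling. The path $\pi_c$ takes $c$ steps $R$ (down and to the right) and $n-c$ steps $L$ (down and to the left). A \emph{corner} is a step $L$ followed immediately by a step $R$. Let $\co(T)$ be the number of corners of a tiling $T$. A sum over a region always means a sum over its tilings.

\begin{thm}\label{main1}
For all $n\ge0$,
\[s_n(z)=\sum_{T\in\cT_n}z^{\co(T)}.\]
\end{thm}

For example, when $n=3$ we have $\pi_1\in\{RLL,LRL,LLR\}$ and $\pi_2\in\{RRL,RLR,LRR\}$, and only the pair $(RLL,LRR)$ intersects. This gives $(1+2z)^2-z=s_3$.

Next, keep only the paths $\pi_c$ with $c>n/2$. Require that on the leftmost of them the number of steps $L$ taken so far never exceeds the number of steps $R$ by more than one. These families are the tilings of a region $\cQ_n$, the part of $\cT_n$ to the east of a zigzag line along its symmetry axis. A \emph{contact} is a point of the leftmost path at which the excess equals one. Every contact is a corner. Let $\ct(T)$ be the number of contacts.

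We define $p_k$ and $q_k$ by the formulas of Zinn-Justin \cite{ZJ}. For a polynomial $h(\xi,\xi')$ put
\begin{equation}\label{Hdef}
H_m[h](\xi_1,\dots,\xi_{2m})=\frac{\prod_{i,j=1}^m h(\xi_i,\xi_{m+j})}{\prod_{1\le i<j\le m}(\xi_j-\xi_i)(\xi_{m+j}-\xi_{m+i})}\,\det\left(\frac1{h(\xi_i,\xi_{m+j})}\right)_{i,j=1}^m.
\end{equation}
This is a polynomial in the $\xi_i$ and the coefficients of $h$. With
\begin{equation}\label{h0}
h_0(\xi,\xi')=1-(3+y^{-2})\xi\xi'+(1-y^{-2})\xi\xi'(\xi+\xi'),
\end{equation}
the formulas are
\[q_k(y)=y^{k(k+1)}H_{k+1}[h_0](0,\dots,0),\qquad p_k(y)=y^{k(k+1)}H_{k+1}[h_0]\Big(\frac y{1+y},0,\dots,0\Big).\]

\begin{thm}\label{main2}
For all $k\ge0$,
\[q_k(y)=\sum_{T\in\cQ_{2k+2}}y^{2\co(T)},\qquad p_k(y)=\sum_{T\in\cQ_{2k+1}}y^{2\co(T)-\ct(T)}(1+y)^{\ct(T)}.\]
\end{thm}

The proof also recovers the two known factorizations quoted in the introduction.

Finally we recall the definition of $\cP_n$. Let $\vartheta_1,\dots,\vartheta_4$ be the Jacobi theta functions of a variable $\varphi$, with a fixed generic nome. Put
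\[\gamma=-\frac{\vartheta_1(\pi/3)^2}{\vartheta_2(\pi/3)^2},\qquad z=\gamma^{-2},\qquad x=\gamma\,\frac{\vartheta_3(\varphi)^2}{\vartheta_4(\varphi)^2}.\]
Baxter's equation for the ground state takes the form
\begin{equation}\label{TQ}
\Psi(\varphi-\tfrac\pi3)+\Psi(\varphi)+\Psi(\varphi+\tfrac\pi3)=0,\qquad \Psi=(\vartheta_1\vartheta_2)^{2n+1}\vartheta_3\vartheta_4^{2n}\,\cP_n(x,z).
\end{equation}
It determines the polynomial $\cP_n$ of degree $n$ in $x$ up to a factor \cite{BM1,Ros}. The factor is chosen so that the leading coefficient is $s_n(z)$, and then $\bar s_n(z)=\cP_n(0,z)$.

Let $\co^*(T)$ be the number of corners of $T$ whose step $L$ is not the first step $L$ of its path.

\begin{thm}\label{main3}
For all $n\ge0$,
\[\bar s_n(z)=(2n+1)\sum_{T\in\cT_n}z^{\co^*(T)}.\]
\end{thm}

\begin{cor}\label{positive}
Let $n\ge1$ and $k\ge0$. The polynomials $s_n(z)$, $\bar s_n(z)$, $p_k(y)$ and $q_k(\sqrt z)$ have degrees $\lfloor n^2/4\rfloor$, $\lfloor (n-1)^2/4\rfloor$, $k(k+1)$ and $\binom{k+1}2$, respectively. All their coefficients up to these degrees are positive integers.
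\end{cor}

\section{Preliminaries}\label{prelim}

The determinantal form of condensation is the Desnanot--Jacobi identity.

\begin{lem}[Condensation]\label{cond}
Let $G$ be a square matrix of size $m+1\ge2$, and let $G^I_J$ be its minor with the rows $I$ and the columns $J$ deleted. Then
\[\det G\cdot G^{m,m+1}_{m,m+1}=G^{m+1}_{m+1}G^m_m-G^{m}_{m+1}G^{m+1}_m.\]
\end{lem}

The next lemma plays the role of Ciucu's factorization theorem. It follows by restricting the matrix to the even and to the odd vectors.

\begin{lem}[Factorization]\label{fact}
Let $G$ be a square matrix indexed by a set of real numbers symmetric about $0$, with $G_{-i,-j}=G_{ij}$. Then $\det G=\det G^+\det G^-$, where $G^\pm=(G_{ij}\pm G_{-i,j})_{i,j>0}$. If $0$ is an index, then $G^+$ has in addition the row $(G_{0j})_{j\ge0}$ and the entries $2G_{i0}$, $i>0$, in the column $0$.
\end{lem}

For a power series $K(u,v)$ write $\Det_nK=\det([u^iv^j]K)_{0\le i,j<n}$. Row operations show that multiplying $K$ by $f(u)$ multiplies $\Det_nK$ by $f(0)^n$, and that a substitution $u\mapsto cu+O(u^2)$ multiplies it by $c^{\binom n2}$ (compare \cite{GX}). The same holds for $v$. Letting the variables in \eqref{Hdef} merge gives
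\begin{equation}\label{confluent}
H_n[h](\xi,\dots,\xi,\xi',\dots,\xi')=h(\xi,\xi')^{n^2}\,\Det_n\frac1{h(\xi+u,\xi'+v)},
\end{equation}
where $\xi$ and $\xi'$ each occur $n$ times.

\begin{lem}\label{okada}
Let $P,Q$ be polynomials and $h(\xi,\xi')=\big(P(\xi)Q(\xi')-Q(\xi)P(\xi')\big)/(\xi-\xi')$. Reduce the $2m$ polynomials
\[P^jQ^{m-1-j},\quad \xi P^jQ^{m-1-j}\qquad(0\le j<m)\]
modulo $\prod_{i=1}^{2m}(\xi-\xi_i)$. The determinant of the remainders in the basis $1,\xi,\dots,\xi^{2m-1}$ is $\pm H_m[h](\xi_1,\dots,\xi_{2m})$.
\end{lem}

\begin{proof}
Okada's generalization of the Cauchy determinant \cite[Theorem 4.2]{Okada} states that
\[\det\left(\frac{\xi_i-\xi_{m+j}}{t_i-t_{m+j}}\right)_{i,j=1}^m=\pm\frac{\det\big(1,t_i,\dots,t_i^{m-1},\xi_i,\xi_it_i,\dots,\xi_it_i^{m-1}\big)_{i=1}^{2m}}{\prod_{i,j=1}^m(t_i-t_{m+j})}.\]
Take $t_i=P(\xi_i)/Q(\xi_i)$. Then $\pm H_m[h]$ is the determinant of the values of our polynomials at $\xi_1,\dots,\xi_{2m}$, divided by the Vandermonde determinant of these points. This quotient is the determinant of the remainders.
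\end{proof}

\section{Enumeration of the half-hexagon and its halves}\label{enum}

We start with general families of paths. Fix integers $0\le a_1\le\dots\le a_r$ and $b_1\ge\dots\ge b_r\ge0$. An \emph{array} consists of integers $x_{c,l}$, for $1\le c\le r$ and $1\le l\le b_c$, such that
\[0\le x_{c,1}\le\dots\le x_{c,b_c}\le x_{c,b_c+1}:=a_c,\qquad x_{c,l}\le x_{c+1,l}\quad(l\le b_{c+1}).\]
One should think of $x_{c,l}$ as the number of steps $R$ before the $l$-th step $L$ of the $c$-th path. Accordingly, $(c,l)$ is a \emph{corner} if $x_{c,l}<x_{c,l+1}$, and $(1,l)$ is a \emph{contact} if $x_{1,l}=l-1$.

Put $\alpha=1+yw$ and $\beta_l=1+y_l/w$. We use three families of functionals on Laurent polynomials in $w$:
\[L_i^0=[w^i],\qquad L_i^-=[w^i]-[w^{-i}],\qquad L_i^+=[w^i]+[w^{1-i}]\qquad(i\ge1).\]
The case $L^0$ of the following lemma is a form of the determinant of Krattenthaler, Kulkarni and Modak for paths with a given number of turns; see \cite{Kratt}, where diagonal boundaries are also discussed. We give one proof for all three cases.

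\begin{lem}\label{paths}
Let $D^\varepsilon=\det\big(L_i^\varepsilon(w^c\alpha^{a_c}\beta_1\cdots\beta_{b_c})\big)_{i,c=1}^r$.
\begin{enumerate}
\item $D^0$ is the generating function of all arrays, where a corner $(c,l)$ has weight $yy_l$.
\item Suppose that $a_1\ge b_1$ and that all $y_l$ equal $y$. Then $D^-$ is the generating function of the arrays with $x_{1,l}\ge l-1$ for all $l$, where a corner has weight $y^2$. The same holds for $D^+$, except that a contact has weight $y+y^2$ in place of $y^2$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $b=b_1$. If $b=0$, the matrix is unitriangular and there is one array, the empty one.

Let $b\ge1$, and let $t$ be the last index with $b_t=b$. Summing a geometric series gives
\begin{equation}\label{peel}
\alpha^a\beta_b=\alpha^a+yy_b\sum_{m\le x<a}\alpha^x+\frac{y_b}w\alpha^m\qquad(0\le m\le a).
\end{equation}
Expand the first column by \eqref{peel}, with $m=0$ for $L^0$ and $m=b-1$ for $L^\pm$. The last term contributes $y_bf$, where $f=\alpha^m\beta_1\cdots\beta_{b-1}$.

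For $L^0$, the polynomial $f$ has no positive powers of $w$, so $L^0_i(f)=0$. In the other two cases $f(1/w)=f(w)$, so $L_i^-(f)=0$ and $L_i^+(f)=L_i^+(wf)$. Thus the last term can be dropped, except that for $L^+$ it adds $y$ to the coefficient $y^2$ of the term $x=b-1$.

Now treat the columns $c=2,\dots,t$ in turn. In each determinant obtained so far, column $c-1$ comes from $w^{c-1}\alpha^{x_{c-1}}\beta_1\cdots\beta_{b-1}$ for some $x_{c-1}\le a_{c-1}$. Expand column $c$ by \eqref{peel} with $m=x_{c-1}$. The last term is a multiple of column $c-1$ and can be dropped.

We have written $D^\varepsilon$ as a sum over the admissible values $x_1\le\dots\le x_t$ of the entries $x_{1,b},\dots,x_{t,b}$. Each summand is the weight of the corners with $l=b$, times a determinant of the same kind in which $(a_c,b_c)$ is replaced by $(x_c,b-1)$ for $c\le t$. The new parameters satisfy the hypotheses, so the induction is complete.
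\end{proof}

For the rest of this section let $n\ge2$, and put
\[A=w^{1/2}(1+yw),\qquad B=w^{-1/2}(1+y/w),\qquad G_{ij}=[w^i]A^{n/2+j}B^{n/2-j},\]
where $i,j\in\{1-\frac n2,2-\frac n2,\dots,\frac n2-1\}$. The reflection $\iota\colon w^e\mapsto w^{-e}$ exchanges $A$ and $B$, so Lemma \ref{fact} applies to $G$. With $D_n=\det G$ and $D_n^\pm=\det G^\pm$ we have
\begin{equation}\label{split}
D_n=D_n^+D_n^-.
\end{equation}

\begin{cor}\label{counts}
We have
\[D_n=\sum_{T\in\cT_n}y^{2\co(T)},\qquad D^-_{2k+2}=\sum_{T\in\cQ_{2k+2}}y^{2\co(T)},\qquad D^+_{2k+1}=\sum_{T\in\cQ_{2k+1}}y^{2\co(T)-\ct(T)}(1+y)^{\ct(T)}.\]
Moreover $D^-_{2k+1}(y)=D^+_{2k+1}(-y)$.
\end{cor}

\begin{proof}
Two neighboring paths are disjoint exactly when, for every $l$, the left one takes its $l$-th step $L$ no later than the right one. So tilings are arrays. The paths $\pi_0$ and $\pi_n$ are straight and impose no condition.

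With $\beta=1+y/w$ we have $A^cB^{n-c}=w^{c-n/2}\alpha^c\beta^{n-c}$. Hence the three determinants are those of Lemma \ref{paths} for
\begin{align*}
L^0&,&(a_c,b_c)&=(c,\,n-c),&1&\le c\le n-1;\\
L^-&,&(a_c,b_c)&=(k+1+c,\,k+1-c),&1&\le c\le k;\\
L^+&,&(a_c,b_c)&=(k+c,\,k+1-c),&1&\le c\le k.
\end{align*}
For the last claim, note that $y\mapsto-y$ has the same effect on $\alpha$ and $\beta$ as $w\mapsto-w$. It therefore turns the $(i,c)$ entry for $L^+_i$ into $(-1)^{i-c}$ times the entry for $[w^i]-[w^{1-i}]$.
\end{proof}

In particular $D_n$ is positive at $y=\pm1$, and \eqref{split} gives the following.
\begin{equation}\label{nonzero}
\text{The determinants in Corollary \ref{counts} equal $1$ at $y=0$ and do not vanish at $y=\pm1$.}
\end{equation}

The entries of $G$ depend on $n$, which is inconvenient for condensation. We therefore condense a second matrix, and afterwards show that it has the same determinant. Condensation was applied to determinants of the type \eqref{Hdef} in \cite{ZJ,Ros}. Put
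\[\mu=z(1-z),\qquad R=uv\big(z+(1+u)(1+v)\big),\qquad K(u,v)=\frac{\mu}{\mu-R}.\]

\begin{thm}\label{todathm}
We have $s_n(z)=\mu^{\binom n2}\Det_nK$. This is a polynomial with $s_n(0)=1$ and $s_n(1)=2^{\binom n2}$.
\end{thm}

\begin{proof}
Let $S_n=\mu^{\binom n2}\Det_nK$. Substituting $\mu v$ for $v$ gives
\[S_n=\Det_n\frac1{1-uv(1+z+u+\mu v+\mu uv)}.\]
So $S_n$ is a polynomial. When $\mu=0$ the matrix is triangular with determinant $(1+z)^{\binom n2}$, which gives the two values. Also $S_1=s_1$ and $S_2=1+z=s_2$. It remains to prove \eqref{toda} for $S_n$ with $n\ge2$.

Write $\partial=\mu(9z-1)\partial_z$ and
\[\phi=4\mu+z(7-9z)u-\frac{2z^2u}{1+u},\qquad \cD=\partial+\phi\,\partial_u-v(1+v)(1+3z+2v)\partial_v.\]
We verify in Section \ref{verification} that
\begin{equation}\label{pde}
\cD K+\frac{2\mu(K-1)}{u(1+u)}=6v(1+z+v)K.
\end{equation}
We have $K=1+\sum_{i,j\ge1}K_{ij}u^iv^j$ with $K_{ij}=K_{ji}$. For $i,j\ge1$, the coefficient of $u^iv^j$ in \eqref{pde} gives
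\begin{align}\label{entries}
\partial K_{ij}={}&-(4i+6)\mu K_{i+1,j}+\big(2\mu-z(7-11z)i\big)K_{ij}+\sum_{1\le i'<i}\gamma_{ii'}K_{i'j}\notag\\
&+(1+3z)jK_{ij}+3(1+z)(j+1)K_{i,j-1}+2(j+1)K_{i,j-2},
\end{align}
where the $\gamma_{ii'}$ do not depend on $j$, and $K_{i,0}=K_{i,-1}=0$.

Let $I=\{1,\dots,n-1\}$ and $I'=\{1,\dots,n-2,n\}$. Let $\tau,\sigma,\rho$ be the minors of $(K_{ij})$ on $I\times I$, $I\times I'$ and $I'\times I'$. Then $\tau=\Det_nK$, and by symmetry $\sigma$ is also the minor on $I'\times I$. Lemma \ref{cond} gives
\begin{equation}\label{DJ}
\frac{S_{n+1}S_{n-1}}{S_n^2}=\mu\,\frac{\tau\rho-\sigma^2}{\tau^2}.
\end{equation}

Differentiate $\tau$ and $\sigma$ by \eqref{entries}. Its first line acts on the rows and its second line on the columns, and the terms that repeat a row or a column vanish. With $\kappa=\binom n2(1-4z+11z^2)+2(n-1)\mu$ we get
\begin{align*}
\partial\tau&=\kappa\tau-(4n+2)\mu\sigma,\\
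\partial\sigma&=(\kappa+1+3z)\sigma+3(n+1)(1+z)\tau-(4n+2)\mu\rho.
\end{align*}
Put $f=(4n+2)\sigma/\tau$. Since $\tau=\mu^{-\binom n2}S_n$, the first equation says that
\[f=\tfrac12(n-1)(7n+4)-(9z-1)(\log S_n)'.\]
The two equations together with \eqref{DJ} give
\[(4n+2)^2\frac{S_{n+1}S_{n-1}}{S_n^2}=-\partial f+(1+3z)f+3(n+1)(4n+2)(1+z).\]
Insert the value of $f$ and multiply by $2$. The right-hand side becomes
\[2\mu(9z-1)^2(\log S_n)''+2(9z-1)(9\mu-1-3z)(\log S_n)'+31n^2+33n+8+(45n^2+27n)z.\]
As $9\mu-1-3z=-(3z-1)^2$, this is the right-hand side of \eqref{toda}.
\end{proof}

The last lemma of this section links $G$ to determinants of the type \eqref{Hdef} in a way that respects the reflection. We work over the principal ideal domain
\[\cR=\mathbb Q[y,y^{-1},(1-y^2)^{-1}],\]
and write $f\doteq g$ if $f$ and $g$ differ by a unit factor. The units are the products of a nonzero constant and integer powers of $y$, $1-y$ and $1+y$.

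Let $E_d$ be the $\cR$-span of $w^{-d/2},w^{1-d/2},\dots,w^{d/2}$. Inside $E=E_{3n-2}$ consider
\[V=\operatorname{span}\{w^{\pm1/2}A^jB^{n-1-j}:0\le j<n\},\qquad W=(AB)^nE_{n-2}.\]
All three modules are stable under $\iota$. Superscripts $\pm$ denote their $\pm1$ eigenspaces. The determinant of a map between free modules of equal rank is defined up to a unit.

\begin{lem}\label{dual}
We have $D_n\doteq\det(V\to E/W)$ and $D_n^\pm\doteq\det(V^\pm\to E^\pm/W^\pm)$.
\end{lem}

\begin{proof}
For $f\in E$ and $1\le j\le n-1$, the form $\Omega_j(f)=f\,dw/(wA^jB^{n-j})$ is rational in $w$. Put
\[\Lambda_j(f)=(\Res_{0}+\Res_{-1/y})\,\Omega_j(f)=-(\Res_\infty+\Res_{-y})\,\Omega_j(f).\]
The substitution $w\mapsto1/w$ shows that $\Lambda_j(\iota f)=\Lambda_{n-j}(f)$.

If $f=w^{\pm1/2}A^iB^{n-1-i}$, then $\Omega_j(f)=w^{\pm1/2}A^{i-j}B^{j-i-1}dw/w$. This form is regular at $0$ and $-1/y$ when $i\ge j$, and at $\infty$ and $-y$ when $i<j$. So every $\Lambda_j$ vanishes on $V$.

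The generators of $V$ have the distinct top exponents $-\frac n2,\dots,\frac{3n}2-1$, and their top coefficients are powers of $y$. Hence $V$ has rank $2n$, and the elements $f_i=w^{1-3n/2}(w+y)^i$, $0\le i\le n-2$, form a basis of $E/V$. The form
\[\Omega_j(f_i)=w^{-2j}(1+yw)^{-j}(w+y)^{i+j-n}\,dw\]
is regular at $\infty$. Its residue at $-y$ is zero if $i+j\ge n$, and is a unit if $i+j=n-1$. Therefore $\Lambda=(\Lambda_j)$ is an isomorphism $E/V\to\cR^{n-1}$. It takes $\iota$ to the reversal of the coordinates.

On $W$ we have $\Lambda_{n-j}\big((AB)^nw^{-i}\big)=[w^i]A^jB^{n-j}$. So $G$ is a matrix of the map $W\to E/V$, and $G^\pm$ is a matrix of $W^\pm\to E^\pm/V^\pm$, up to transposition and factors of $2$.

The extreme coefficients of $(AB)^n$ are units, so $E/W$ is free as well. Hence both $\det(W\to E/V)$ and $\det(V\to E/W)$ equal the determinant of the sum map $V\oplus W\to E$, up to units. The same argument applies in each eigenspace.
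\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume that $n\ge2$. Multiply $E$ by $w^{3n/2-1}$. Then $V$ is spanned by the polynomials of Lemma \ref{okada} for $m=n$, $P=w^2(1+yw)$ and $Q=w+y$. The quotient $E/W$ becomes $\cR[w]/\big((w+1/y)^n(w+y)^n\big)$. By Lemmas \ref{dual} and \ref{okada},
\[D_n\doteq H_n[h](-1/y,\dots,-1/y,-y,\dots,-y),\]
where $h(w,w')=ww'+y(1+ww')(w+w')+y^2(w^2+ww'+w'^2)$. With $z=y^2$, substitution gives
\[h\Big(-\frac{1+u}y,\,-\frac y{1+v}\Big)=-\frac{\mu-R}{(1+v)^2}.\]
By \eqref{confluent} and the rules for $\Det_n$, it follows that $D_n\doteq\Det_nK$. Theorem \ref{todathm} now gives $D_n\doteq s_n(y^2)$.

Both sides equal $1$ at $y=0$ and are nonzero at $y=\pm1$, by \eqref{nonzero} and Theorem \ref{todathm}. So the unit factor is $1$, and Corollary \ref{counts} finishes the proof.
\end{proof}

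\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $k\ge1$. Put
\[X=AB=1+y^2+y(w+1/w),\qquad\omega_\pm=w^{1/2}\pm w^{-1/2},\qquad\lambda_\pm=X-y^2\mp y.\]
Then $A\pm B=\omega_\pm\lambda_\pm$ and $\lambda_--\lambda_+=2y$. The cubics
\[P_\pm=y(A\pm B)^2=\big(X-(1\mp y)^2\big)\lambda_\pm^2\]
satisfy $P_+-P_-=4yX$. Let $U_k$ be the span of $P_+^jX^{k-j}$, $0\le j\le k$. It consists of the symmetric forms of degree $2k$ in $A$ and $B$.

For $P=P_+$ and $Q=X$, the polynomial $h$ of Lemma \ref{okada} is
\[h(X,X')=XX'(X+X')-(1+3y^2)XX'+y^2(1-y^2)^2.\]
After the substitution $X=(y^2-1)\xi$, $X'=(y^2-1)\xi'$ it equals $y^2(1-y^2)^2h_0(\xi,\xi')$. The point $X=y^2-y$, which is the zero of $\lambda_-$, corresponds to $\xi=y/(1+y)$. Lemma \ref{okada} therefore gives
\begin{align}
q_k&\doteq\det\big(U_k+XU_k\to\cR[X]/(X^{2k+2})\big),\label{qmod}\\
p_k&\doteq\det\big(U_k+XU_k\to\cR[X]/(\lambda_-X^{2k+1})\big).\label{pmod}
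\end{align}

First let $n=2k+2$. The symmetric and antisymmetric forms of degree $n-1$ in $A,B$ are $(A+B)U_k$ and $(A-B)U_k$. Hence
\[V^-=\omega_-(A+B)U_k+\omega_+(A-B)U_k=\omega_+\omega_-(U_k+XU_k).\]
Division by $\omega_+\omega_-$ identifies $E^-/W^-$ with $\cR[X]/(X^{2k+2})$. So $D_n^-\doteq q_k$ by Lemma \ref{dual} and \eqref{qmod}.

Now let $n=2k+1$. The symmetric and antisymmetric forms of degree $n-1$ are $U_k$ and $(A^2-B^2)U_{k-1}$. Since $y\omega_-^2\lambda_+\lambda_-=P_--2yP_-/\lambda_-$ and $P_-U_{k-1}\subset U_k$, we have
\[V^+=\omega_+U_k+\omega_-(A^2-B^2)U_{k-1}=\omega_+V',\qquad V'=U_k+(P_-/\lambda_-)U_{k-1}.\]
Division by $\omega_+$ identifies $E^+/W^+$ with $\cR[X]/(X^{2k+1})$. Thus
\[D_n^+\doteq\det\big(V'\to\cR[X]/(X^{2k+1})\big).\]
On the other hand, $U_k=\cR X^k+P_-U_{k-1}$, so
\[U_k+XU_k=U_k+\lambda_-U_k=\cR X^k\oplus\lambda_-V'.\]
The map in \eqref{pmod} is therefore block triangular. One block is the map just displayed, and the other is the value of $X^k$ at $X=y^2-y$, which is a unit. So $D_n^+\doteq p_k$.

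It remains to show that both unit factors are $1$. By \eqref{nonzero}, it suffices to check that $p_k$ and $q_k$ equal $1$ at $y=0$ and are finite and nonzero at $y=\pm1$. Put
\[g(u,v)=h_0(u,y^2v)=1-(1+3y^2)uv-(1-y^2)uv(u+y^2v)\]
and $\xi=y/(1+y)$. Then $q_k=H_{k+1}[g](0,\dots,0)$ and $p_k=H_{k+1}[g](\xi,0,\dots,0)$.

At $y=0$ we have $\xi=0$ and $g=1-v(u+u^2)$, so both values are $1$ by \eqref{confluent}. At $y=\pm1$ we have $g=1-4uv$, and $H_{k+1}[g]=4^{\binom{k+1}2}$ identically, by the Cauchy determinant. This covers everything except $p_k$ at $y=-1$, where $\xi$ has a pole.

Letting the other variables in \eqref{Hdef} tend to $0$ shows that $p_k$ is the determinant with rows $([u^iv^j]\,1/g)_{0\le j\le k}$ for $0\le i<k$, followed by the row $(\xi^{j-k}[v^j]\,1/g(\xi,v/\xi))_{0\le j\le k}$. Here
\[g(\xi,v/\xi)=1-(1+y+2y^2)v-y(1-y)(1+y)^2v^2.\]
As $y\to-1$, the last row tends to $(0,\dots,0,2^k)$. Hence $p_k(-1)=2^k4^{\binom k2}\ne0$.

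Thus $q_k=D^-_{2k+2}$ and $p_k=D^+_{2k+1}$, and Corollary \ref{counts} gives the theorem. Equation \eqref{split} shows in addition that $s_{2k+1}(y^2)=p_k(y)p_k(-y)$ and that $q_k(y)$ divides $s_{2k+2}(y^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $n\ge1$ and $g_c(\eta)=(\eta+\eta^2)^c(1+z/\eta)^{n-c}$ for $0\le c\le n$. Consider the matrix $([\eta^l]g_c)$ with $1\le l\le n+1$ and $1\le c\le n$. Let $M_i$ be its minor with the row $l=n+1-i$ deleted, and put $M(\eta)=\sum_{i=0}^n(-1)^iM_i\eta^i$. Then
\begin{equation}\label{orth}
[\eta^{n+1}]\,g_cM=0\qquad(0\le c\le n).
\end{equation}
Indeed, for $c\ge1$ this is a determinant with a repeated column, and for $c=0$ the degree is too small.

Lemma \ref{paths}(1), with $y=1$ and all $y_l=z$, shows together with Theorem \ref{main1} that $M_0=s_n$. Next,
\[g_c/\eta=\eta^c(1+\eta)^{c-1}(1+1/\eta)(1+z/\eta)^{n-c}.\]
So the same lemma, with $y=y_1=1$ and $y_l=z$ for $l\ge2$, applied to the paths $\pi_0,\dots,\pi_{n-1}$, gives $M_n=\sum_{T\in\cT_n}z^{\co^*(T)}$. We now construct $\cP_n$ from $M$.

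For $i=3,4$ put $\Theta_i(\varphi)=\vartheta_i(\varphi-\frac\pi3)\vartheta_i(\varphi)\vartheta_i(\varphi+\frac\pi3)$, a function of period $\pi/3$. By the half-period formulas, $x=1$ at the points shifted by $\pm\pi/3$ from a zero of $\vartheta_4$, and $x=1/z$ at those shifted from a zero of $\vartheta_3$. Writing $\propto$ for equality up to a nonzero constant, we get
\[\Theta_4\propto\vartheta_4^3(1-x),\qquad\Theta_3\propto\vartheta_3\vartheta_4^2(1-zx).\]
Define
\[w(\varphi)=-\frac{z(1-x)}{1-zx},\qquad t=\frac{w^2(1+w)}{w+z}=\frac{z(1-x)^2}{x(1-zx)^2}\propto\frac{\Theta_4^2}{\Theta_3^2},\qquad w_\pm=w(\varphi\pm\tfrac\pi3).\]
Since $t$ has period $\pi/3$,
\begin{equation}\label{roots}
\eta+\eta^2-t(1+z/\eta)=(\eta-w)(\eta-w_+)(\eta-w_-)/\eta.
\end{equation}
In particular $w_++w_-=-1-w$ and
\[w_+w_-=-\frac{z(1-x)}{x(1-zx)}\propto\frac{\Theta_4\vartheta_4}{\Theta_3\vartheta_3}.\]
The elliptic function $w_+-w_-$ vanishes at the zeros of $\vartheta_1\vartheta_2\vartheta_4$, and its only poles are simple ones at the zeros of $\Theta_3$. Hence $w_+-w_-\propto\vartheta_1\vartheta_2\vartheta_4/\Theta_3$.

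Put
\[I=\int_{w_-}^{w_+}\big(\eta+\eta^2-t(1+z/\eta)\big)^n\frac{M(\eta)}{\eta^{n+2}}\,d\eta,\qquad J=\frac{w_+w_-\,I}{(w_+-w_-)^{2n+1}}.\]
By \eqref{orth} the integrand has no residue. So $I$ is an odd elliptic function, and $J$ is a rational function of $x$. Also $I(\varphi-\frac\pi3)+I(\varphi)+I(\varphi+\frac\pi3)=0$, because the three integrals run around a triangle. The formulas above give
\begin{equation}\label{Psi}
(\vartheta_1\vartheta_2)^{2n+1}\vartheta_3\vartheta_4^{2n}J\propto\Theta_4\Theta_3^{2n}I.
\end{equation}
So $J$ satisfies \eqref{TQ}.

The function $I$ is a linear combination of the terms $t^{n-c}\big(F_c(w_+)-F_c(w_-)\big)$, where $F_c$ is a Laurent polynomial with exponents between $2c-2n-1$ and $2c-1$. Its poles lie at the zeros of $\Theta_3\Theta_4$. There $t$ has double zeros or poles, and $w_\pm$ have at most simple ones. Hence the poles of $I$ have order at most $1$ at the zeros of $\Theta_4$ and at most $2n$ at the zeros of $\Theta_3$. So \eqref{Psi} is entire. By \eqref{roots}, $I$ vanishes to order at least $2n+1$ at the zeros of $\vartheta_1\vartheta_2$. It follows that $J$ has no poles except possibly at $x=0$ and $x=\infty$.

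In both limits $w_\pm\sim\pm\delta$, where $\delta^2=-w_+w_-$. We substitute $\eta=\delta s$ and integrate along a semicircle from $s=-1$ to $s=1$. Let $C=\int_{-1}^1(1-s^2)^nds$. As $x\to\infty$ we have $w\to-1$ and $\delta^2\sim1/x$, so
\[I\sim\frac{M_0}\delta\int_{-1}^1\frac{(s^2-1)^n}{s^{2n+2}}\,ds=-\frac{CM_0}\delta,\qquad J\sim2^{-2n-1}CM_0\,x^n.\]
As $x\to0$ we have $w\to-z$ and $\delta\to\infty$, so
\[I\sim M_n\delta^{2n-1}\int_{-1}^1\frac{(1-s^2)^n}{s^2}\,ds=-(2n+1)CM_n\delta^{2n-1},\qquad J\to2^{-2n-1}C(2n+1)M_n.\]
The first integral is evaluated by $s\mapsto1/s$ and the second by parts.

Thus $2^{2n+1}J/C$ is a polynomial of degree $n$ in $x$ that satisfies \eqref{TQ} and has leading coefficient $M_0=s_n$. It is therefore $\cP_n$, and its constant term is $(2n+1)M_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{positive}]
By the three theorems, the coefficients are non-negative integers. The path $\pi_c$ has at most $\min(c,n-c)$ corners, and for $c<n$ at most $\min(c,n-c-1)$ of them are counted by $\co^*$. Summing over the paths gives the stated degrees as upper bounds. For $\co$, they are attained by the array $x_{c,l}=\min(l-1,a_c)$, which is also allowed in $\cQ_n$. For $\co^*$, take $x_{c,l}=\min(\max(l-2,0),a_c)$.

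Starting from these arrays, repeatedly add $1$ to the entry $x_{c,l}<a_c$ for which $(c,l)$ is lexicographically largest. Each step gives an allowed array and changes $\co$ and $\co^*$ by at most $1$. The final array has no corners. Hence every intermediate value occurs.

For $p_k$ with $k\ge1$, note that $x_{1,1}=0$ is changed last, and just before that the array has exactly one corner. So for each $j$ with $1\le j\le\binom{k+1}2$ there is a tiling with $j$ corners and at least one contact. It contributes to both $y^{2j-1}$ and $y^{2j}$.
\end{proof}

\section{Verifying the differential identity of Section \ref{enum}}\label{verification}

\begin{proof}[Proof that $K$ satisfies \eqref{pde}]
We have $\cD K=K^2\,\cD(R/\mu)$ and $K-1=KR/\mu$. Multiplying \eqref{pde} by $\mu/K^2$ turns it into
\[\cD R-(9z-1)(1-2z)R=v(\mu-R)(\chi+4v),\qquad\chi=4+6z-\frac{2z}{1+u}.\]
Write $R=R_1v+R_2v^2$, where $R_1=u(1+z+u)$ and $R_2=u(1+u)$, and put $\cD_0=\partial+\phi\,\partial_u$. Comparing the coefficients of $v,v^2,v^3,v^4$, we must check that
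\begin{align*}
\cD_0R_1-2z(7-9z)R_1&=\mu\chi,\\
\cD_0R_2-3(1+z)R_1-(1+17z-18z^2)R_2&=4\mu-\chi R_1,\\
-2R_1-6(1+z)R_2&=-\chi R_2-4R_1,\\
-4R_2&=-4R_2.
\end{align*}
Here $\cD_0R_1=\mu(9z-1)u+\phi\,(1+z+2u)$ and $\cD_0R_2=\phi\,(1+2u)$. On expansion, the two sides of the first three equations are equal to
\[\mu\Big(4+4z+\frac{2zu}{1+u}\Big),\qquad 4\mu-(4+8z+6z^2)u-(4+6z)u^2+\frac{2z^2u}{1+u},\qquad-(8+8z)u-(8+6z)u^2,\]
respectively. This proves \eqref{pde} and completes the proof of Theorem \ref{todathm}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM1} V. V. Bazhanov and V. V. Mangazeev, \emph{Eight-vertex model and non-stationary Lam\'e equation}, J. Phys. A \textbf{38} (2005), L145--L153.

\bibitem{BM2} V. V. Bazhanov and V. V. Mangazeev, \emph{The eight-vertex model and Painlev\'e VI}, J. Phys. A \textbf{39} (2006), 12235--12243.

\bibitem{BH} S. Brasseur and C. Hagendorf, \emph{Sum rules for the supersymmetric eight-vertex model}, J. Stat. Mech. (2021), 023102.

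\bibitem{Ciucu} M. Ciucu, \emph{Enumeration of perfect matchings in graphs with reflective symmetry}, J. Combin. Theory Ser. A \textbf{77} (1997), 67--97.

\bibitem{CLP} H. Cohn, M. Larsen and J. Propp, \emph{The shape of a typical boxed plane partition}, New York J. Math. \textbf{4} (1998), 137--165.

\bibitem{GKW} J. de Gier, R. Kenyon and S. S. Watson, \emph{Limit shapes for the asymmetric five vertex model}, Comm. Math. Phys. \textbf{385} (2021), 793--836.

\bibitem{GX} I. M. Gessel and G. Xin, \emph{The generating function of ternary trees and continued fractions}, Electron. J. Combin. \textbf{13} (2006), R53.

\bibitem{H1} L. Hietala, \emph{A combinatorial description of certain polynomials related to the XYZ spin chain}, SIGMA \textbf{16} (2020), 101.

\bibitem{H2} L. Hietala, \emph{A combinatorial description of certain polynomials related to the XYZ spin chain. II. The polynomials $p_n$}, SIGMA \textbf{18} (2022), 036.

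\bibitem{Kratt} C. Krattenthaler, \emph{The enumeration of lattice paths with respect to their number of turns}, in: Advances in Combinatorial Methods and Applications to Probability and Statistics, Birkh\"auser, 1997, 29--58.

\bibitem{Kuo} E. H. Kuo, \emph{Applications of graphical condensation for enumerating matchings and tilings}, Theoret. Comput. Sci. \textbf{319} (2004), 29--57.

\bibitem{LR} T. Lai and R. Rohatgi, \emph{Cyclically symmetric lozenge tilings of a hexagon with four holes}, arXiv:1705.01122.

\bibitem{MB} V. V. Mangazeev and V. V. Bazhanov, \emph{The eight-vertex model and Painlev\'e VI equation II: eigenvector results}, J. Phys. A \textbf{43} (2010), 085206.

\bibitem{NY} E. Nordenstam and B. Young, \emph{Domino shuffling on Novak half-hexagons and Aztec half-diamonds}, Electron. J. Combin. \textbf{18} (2011), P181.

\bibitem{Okada} S. Okada, \emph{Applications of minor summation formulas to rectangular-shaped representations of classical groups}, J. Algebra \textbf{205} (1998), 337--367.

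\bibitem{RS} A. V. Razumov and Yu. G. Stroganov, \emph{A possible combinatorial point for the XYZ spin chain}, Theoret. and Math. Phys. \textbf{164} (2010), 977--991.

\bibitem{Ros} H. Rosengren, \emph{Special polynomials related to the supersymmetric eight-vertex model: a summary}, Comm. Math. Phys. \textbf{340} (2015), 1143--1170.

\bibitem{ZJ} P. Zinn-Justin, \emph{Sum rule for the eight-vertex model on its combinatorial line}, in: Symmetries, Integrable Systems and Representations, Springer Proc. Math. Stat. \textbf{40} (2013), 599--637.

\end{thebibliography}

\end{document}
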